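\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage{a4wide}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\exc}{exc}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{expl}[theorem]{Example}

\title[Median-closed constraints via clause learning]{A short proof that median-closed \\ semilinear constraints are tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A relation over $\Q$ is \emph{semilinear} if it is defined by a Boolean combination of linear inequalities, and \emph{median-closed} if it contains the coordinatewise median of any three of its points. Such relations need not be convex. Bodirsky and Mamino showed that their constraint satisfaction problem can nevertheless be solved in strongly polynomial time. We give a simpler proof. Our algorithm alternates between 2-SAT and ordinary linear inequalities in two variables, and learns a clause of length at most two from each linear system that turns out to be infeasible. Median-closure guarantees that such a clause exists, Helly's theorem makes it easy to find, and the algorithm stops because there are only quadratically many candidates.
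\end{abstract}

\maketitle

\section{Introduction}
Systems of linear inequalities over the rationals can be solved in polynomial time~\cite{Khachiyan}. For systems with at most two variables per inequality (\emph{TVPI systems}), strongly polynomial algorithms go back to Megiddo~\cite{Megiddo}; see also~\cite{HN,Karczmarz}. (For general systems such algorithms have been announced recently, see~\cite{LTF}; we do not use them.) These results depend on convexity, and a single non-convex constraint type such as $x \in \{0,1\}$ makes the general problem NP-hard.

Bodirsky and Mamino~\cite{BM} found a tractable class that contains both TVPI systems and 2-SAT: the semilinear relations that are closed under the median. They showed that these relations are the conjunctions of certain disjunctions called \emph{bends}, a typical bend being
\[ x \leq 0 \;\vee\; 2x+3y < 7 \;\vee\; y \leq 1 . \]
Their main theorem states that satisfiability of a conjunction of bends can be decided in polynomial time, and their algorithm is strongly polynomial. The proof rebuilds the theory of TVPI systems for bends. It extends Shostak's description of infeasible systems~\cite{Shostak} through a notion of handcuff consistency, establishes this consistency by bound propagation with cycle detection, and uses the propagation as an oracle in the variable elimination of Hochbaum and Naor~\cite{HN}. We know of no other proof.

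In this paper we prove the same theorem, strong polynomiality included, without these three steps (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). We let a 2-SAT solver guess which of the one-variable disjuncts hold. What remains is a TVPI system. If it is infeasible, we explain the failure by a new clause with at most two literals and guess again. Such a clause exists because the solution set is median-closed. To find it, we only have to look at the bends behind a minimal infeasible subsystem. In such a subsystem almost every variable occurs exactly twice, and a variable that occurs in only two bends can be eliminated.

Guessing truth values and learning clauses from infeasible subsystems is the standard `lazy' method in satisfiability modulo theories~\cite{BDS,MRS}, and appears in integer programming as combinatorial Benders cuts~\cite{CF}. In general it takes exponentially many rounds. Our contribution is the observation that for bends every conflict yields a binary clause which can be computed efficiently. The ingredients have precedents. Lemma~\ref{lem:two} is the classical argument for majority operations~\cite{BP,JCC}, and a Helly property is also known to govern many-valued 2-SAT~\cite{CCHS}. Lemma~\ref{lem:minimal} is a coarse form of Shostak's theorem. Theorem~\ref{thm:syntax} and, in essence, Lemma~\ref{lem:elim} are from~\cite{BM}; we give short proofs of both, so no result of~\cite{BM} is assumed.

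We mention that the gain is in simplicity and not in speed: our polynomial bound is larger than the one stated in~\cite{BM}.

\medskip
{\bf Outline.}
Section~\ref{sect:csps} fixes the terminology and the classical facts that we use. Section~\ref{sect:syntax} relates median-closed relations to bends. Section~\ref{sect:sparse} solves instances in which almost all variables occur at most twice, and Section~\ref{sect:alg} contains the algorithm. Section~\ref{sect:open} closes with a question. Appendix~\ref{sect:megiddo} recalls a proof of Megiddo's theorem; readers who accept this theorem can skip it.

\section{Constraint Satisfaction Problems}
\label{sect:csps}
Let $R_1,\dots,R_\ell$ be relations on $\Q$. An instance of $\Csp(\Q;R_1,\dots,R_\ell)$ is a conjunction of formulas $R_i(x_1,\dots,x_k)$, and the task is to decide whether it has a solution in $\Q$. We identify a finite set of formulas with its conjunction. Rational numbers are given as pairs of binary integers. An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons is polynomial in the number of constraints, and all numbers that it computes have size polynomial in the size of the input.

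\subsection{Linear Inequalities}
We write $\lhd$ for either $\leq$ or $<$, and $\rhd$ for either $\geq$ or $>$; different occurrences may stand for different symbols. An \emph{inequality} is a formula $a_1x_1+\dots+a_nx_n \lhd c$ with rational coefficients, and $x_i$ \emph{occurs} in it if $a_i \neq 0$. A \emph{bound} is an inequality in which exactly one variable occurs. The negation of a bound is again a bound. A \emph{TVPI system} is a finite set of inequalities, in each of which at most two variables occur.

We use the following classical facts. By Fourier--Motzkin elimination, projections of semilinear sets are semilinear, and a finite set of inequalities is satisfiable over $\Q$ if and only if it is satisfiable over $\mathbb R$. Hence Helly's theorem~\cite{Helly} shows that an unsatisfiable finite set of inequalities in $k$ variables has an unsatisfiable subset of size at most $k+1$. A satisfying assignment of a propositional 2-CNF formula, if there is one, can be found in linear time~\cite{APT}. Finally, we need the convex case of our problem.

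\begin{theorem}[Megiddo~\cite{Megiddo}]\label{thm:tvpi}
Satisfiability of TVPI systems can be decided in strongly polynomial time.
\end{theorem}

{\bf Note.} The theorem is usually stated for weak inequalities. Strict ones are removed in the standard way. Scale the system so that all its numbers are integers of absolute value at most $H \geq 1$, and replace each strict inequality $t<c$ by $t+\delta \leq c$. If the original system has $n$ variables and is satisfiable, then the largest feasible $\delta \leq 1$ is positive. By Cramer's rule it is a quotient of two determinants of order at most $n+1$ with integer entries bounded by $H$. So we may fix $\delta := ((n+1)H)^{-(n+1)}$.

\subsection{The Median Operation}
The \emph{median} of three numbers is the middle one in sorted order, and the median of three points of $\Q^k$ is taken coordinatewise. A relation is \emph{median-closed} if it contains the median of any three of its points.

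\begin{lemma}\label{lem:two}
Let $R \subseteq \Q^k$ be median-closed, and let $B$ be a finite set of bounds that is satisfied by no point of $R$. Then some subset of $B$ of size at most two is satisfied by no point of $R$.
\end{lemma}
\begin{proof}
We may assume that $B$ is minimal. Suppose that it contains three distinct bounds $\beta_1,\beta_2,\beta_3$, and choose $p_i \in R$ satisfying $B \setminus \{\beta_i\}$. Each bound in $B$ holds for at least two of $p_1,p_2,p_3$, and hence for their median. But the median lies in $R$, a contradiction.
\end{proof}

\section{Semilinear Relations}
\label{sect:syntax}
A \emph{signed variable} is a term $x$ or $-x$, where $x$ is a variable. The following is Definition~3.1 of~\cite{BM}, with the signs moved into the variables.

\begin{definition}\label{def:bend}
A \emph{bend} is a formula
\[ u \lhd d \;\vee\; au+bv \lhd c \;\vee\; v \lhd e , \]
where $u,v$ are signed variables (possibly of the same variable), $a,b$ are positive rationals, and $c,d,e \in \Q \cup \{-\infty,+\infty\}$.
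\end{definition}

The constant $-\infty$ removes a disjunct. So bounds, disjunctions of two bounds, and inequalities in two variables are all bends.

We always keep bends simplified. Disjuncts that have an infinite constant or in which no variable occurs are evaluated; false disjuncts are deleted, and so are bends with a true disjunct. Of two disjuncts that bound the same variable from the same side, only the weaker is kept. A bend $\phi$ is then of one of two kinds.
\begin{itemize}
\item It is \emph{slanted}: it consists of one inequality $\lambda_\phi$ in which two variables occur, and at most two bounds on these variables.
\item It is a disjunction of at most two bounds, possibly the empty disjunction $\bot$.
\end{itemize}

\begin{theorem}[of \cite{BM}]\label{thm:syntax}
For a semilinear relation $R \subseteq \Q^k$ the following are equivalent.
\begin{enumerate}
\item $R$ is defined by a finite conjunction of bends.
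\item $R$ is median-closed.
\end{enumerate}
\end{theorem}

Only the first implication is needed for Theorem~\ref{thm:main}; its proof is the pigeonhole argument that~\cite{BM} uses for inequalities. The converse is needed for Corollary~\ref{cor:main}.

\begin{proof}
\fbox{$(1)$ implies $(2)$.}
Let $p$ be the median of three points $p_1,p_2,p_3$ that satisfy a bend with signed variables $u,v$. Since the median commutes with negation, $u(p) \leq u(p_i)$ holds for at least two indices $i$, and so does $v(p) \leq v(p_i)$. Hence both hold for some $i$. A bend remains true when $u$ and $v$ decrease, so $p$ satisfies it.

\medskip
\fbox{$(2)$ implies $(1)$.}
For $u,v \in \{\pm x_1,\dots,\pm x_k\}$, the set
\[ U_{u,v} := \{(s,t) \in \Q^2 \mid \text{no point of $R$ satisfies } u \geq s \wedge v \geq t\} \]
is semilinear and upward closed. A point $p$ is the unique solution of the $2k$ bounds $u \geq u(p)$. So by Lemma~\ref{lem:two}, we have $p \in R$ if and only if $(u(p),v(p)) \notin U_{u,v}$ for all $u,v$. It therefore suffices to write an upward closed semilinear set $U \subseteq \Q^2$ as a finite union of complements of bends in the signed variables $s,t$.

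A definition of $U$ mentions finitely many lines. Cut the $s$-axis at the vertical ones and at the crossing points, obtaining finitely many points and open intervals $I$. The vertical sections of $U$ are upward closed, so the part of $U$ over $I$, if non-empty, is given by
\[ s \in I \;\wedge\; as+t \rhd c \]
for some $a \in \Q$ and $c \in \Q \cup \{-\infty\}$. We take $a=0$ if $I$ is a point or $c=-\infty$. In the other cases $a \geq 0$, because $U$ is upward closed. If $a=0$, the upward closure of this part is $s \rhd \inf I \wedge t \rhd c$. If $a>0$, it is
\[ s > \inf I \;\wedge\; as+t \rhd c \;\wedge\; t > c - a \sup I . \]
Both are complements of bends, and $U$ is the union of these upward closures.
\end{proof}

\section{Sparse Conjunctions of Bends}
\label{sect:sparse}

\subsection{Eliminating a Variable}
If $a,b>0$ and $x$ does not occur in the linear forms $p,q$, then the \emph{resolvent} of $p-ax \lhd c$ and $q+bx \lhd c'$ is the inequality $bp+aq \lhd bc+ac'$, which is strict if and only if at least one of the two is strict. It holds precisely when some value of $x$ satisfies both.

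\begin{lemma}\label{lem:elim}
Let $\phi$ and $\psi$ be bends, possibly equal, in both of which $x$ occurs. Then $\exists x\, (\phi \wedge \psi)$ is always true or is equivalent to a bend $\chi$. Every disjunct of $\chi$ is a disjunct of $\phi$ or $\psi$, or the resolvent of a disjunct of $\phi$ and a disjunct of $\psi$.
\end{lemma}
\begin{proof}
If both $\phi$ and $\psi$ have a disjunct that bounds $x$ from below, then all sufficiently large $x$ satisfy both. The same holds for bounds from above and small $x$. Otherwise, up to exchanging them, $\phi$ bounds $x$ only from below and $\psi$ only from above. So they can be written as
\[ u \lhd d \;\vee\; f(u) \lhd x \;\vee\; r \lhd x
\qquad \text{and} \qquad
x \lhd s \;\vee\; x \lhd g(v) \;\vee\; v \lhd e , \]
where some disjuncts may be absent, $u,v \neq \pm x$, the function $f$ is affine and increasing, and $g$ is affine and decreasing. If $u \lhd d$ or $v \lhd e$ holds, then the other bend can be satisfied by choosing $x$ suitably. If neither holds, then $x$ has to satisfy one of its lower bounds and one of its upper bounds. Hence $\exists x\,(\phi \wedge \psi)$ is equivalent to
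\[ \big(u \lhd d \vee f(u) \lhd s\big) \;\vee\; f(u) \lhd g(v) \;\vee\; \big(r \lhd g(v) \vee v \lhd e\big) \;\vee\; r \lhd s , \]
where a resolvent is present if both of its parents are. Each bracket simplifies to one upper bound, on $u$ and on $v$ respectively. The disjunct between them has the form $au+bv \lhd c$ with $a,b>0$, and the last disjunct is true or false.
\end{proof}

\subsection{Instances of Small Excess}
Let $\Psi$ be a conjunction of bends. The \emph{degree} of a variable is the number of bends of $\Psi$ in which it occurs, and the \emph{excess} of $\Psi$ is
\[ \exc(\Psi) := \sum_x \max(\deg(x)-2,\,0) . \]

\begin{lemma}\label{lem:minimal}
A minimal unsatisfiable TVPI system $M$ has excess at most $2$.
\end{lemma}
\begin{proof}
Suppose that $k$ variables occur in $M$. By Helly's theorem, $|M| \leq k+1$. None of these variables occurs in only one inequality, since we could then solve the other inequalities and adjust this variable. So $\exc(M) \leq 2|M|-2k \leq 2$.
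\end{proof}

\begin{lemma}\label{lem:sparse}
Satisfiability of conjunctions of bends of excess at most $4$ can be decided in strongly polynomial time.
\end{lemma}
\begin{proof}
As long as some variable has degree $1$ or $2$, eliminate it by Lemma~\ref{lem:elim}, and reject if $\bot$ ever appears. No degree increases in such a step. At the end, every variable $x$ that still occurs has $\deg(x) \geq 3$, and hence $\deg(x) \leq 3(\deg(x)-2)$. So at most $12$ bends remain. Try all ways of selecting one disjunct from each, and test the resulting systems of constant size.

To bound the numbers, scale all inequalities to integers at the start. Let $h(\phi)$ be twice the largest absolute value of a number in $\phi$. The formula for resolvents gives $h(\chi) \leq h(\phi)h(\psi)$ in Lemma~\ref{lem:elim}. Since $\chi$ replaces $\phi$ and $\psi$, the product of $h$ over all bends never increases.
\end{proof}

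\section{An Algorithm for Median-Closed Constraints}
\label{sect:alg}
Let $\Phi$ be a conjunction of $m$ bends. Let $\mathcal B$ consist of the bounds that are disjuncts in $\Phi$ together with their negations, so that $|\mathcal B| \leq 4m$. We treat each pair $\beta,\neg\beta \in \mathcal B$ as the two literals of a propositional variable, and identify a truth assignment with its set $\sigma \subseteq \mathcal B$ of true literals. To $\sigma$ we associate the TVPI system
\[ L_\sigma := \sigma \cup \{\lambda_\phi \mid \phi \in \Phi \text{ is slanted and none of its bounds is in } \sigma\} . \]
For each $\lambda_\phi$ in $L_\sigma$ we record one bend $\phi$ that contributed it. The algorithm is shown in Figure~\ref{fig:alg}.

\begin{figure}[h]
\fbox{
\begin{tabular}{l}
// Input: a conjunction $\Phi$ of bends. \\
// Task: decide whether $\Phi$ has a solution. \\
\\
1: Let $\Theta$ be the set of bends of $\Phi$ that are not slanted. \\
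2: Repeat: \\
3: \hspace{.4cm} If $\Theta$ is unsatisfiable as a propositional 2-CNF formula, answer `No'. \\
4: \hspace{.4cm} Let $\sigma$ be a truth assignment that satisfies $\Theta$. \\
5: \hspace{.4cm} If $L_\sigma$ is satisfiable over $\Q$, answer `Yes'. \\
6: \hspace{.4cm} Compute a minimal unsatisfiable subset $M$ of $L_\sigma$. \\
7: \hspace{.4cm} Let $\Psi$ be the set of bends recorded for the inequalities in $M \setminus \sigma$. \\
8: \hspace{.4cm} Find $\tau \subseteq \sigma$ with $|\tau| \leq 2$ such that $\Psi \wedge \tau$ is unsatisfiable over $\Q$. \\
9: \hspace{.4cm} Add the clause $\bigvee_{\beta \in \tau} \neg\beta$ to $\Theta$.
\end{tabular}
}
\caption{Deciding a conjunction of bends by learning binary clauses.}
\label{fig:alg}
\end{figure}

\begin{expl}
Let $\Phi$ consist of the bends $x_i \geq x_{i-1}+1 \vee x_i \geq d_i$, with indices modulo $k \geq 3$, and let $\sigma$ consist of the bounds $x_i<d_i$. Then $M$ is the cycle of inequalities $x_i \geq x_{i-1}+1$, and $\Psi=\Phi$. The obvious explanation of the conflict is the long clause $\bigvee_i x_i \geq d_i$. However, if $d_j$ is the least of the constants, then $x_j<d_j$ already forces all inequalities of the cycle, one after the other. So the algorithm can learn $x_j \geq d_j$.
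\end{expl}

{\bf Correctness.}
We first show that the set $\tau$ in line~8 exists. For each $\phi \in \Psi$, the negations of all bounds of $\phi$ lie in $\sigma$, so $\phi \wedge \sigma$ implies $\lambda_\phi$. Thus $\Psi \wedge \sigma$ implies $M$ and is unsatisfiable. The solution set of $\Psi$ is median-closed by Theorem~\ref{thm:syntax}, and Lemma~\ref{lem:two} provides $\tau$.

Since $\Psi \subseteq \Phi$, every clause in $\Theta$ is implied by $\Phi$. The bounds that hold in a solution of $\Phi$ therefore form a truth assignment satisfying $\Theta$, so the answer `No' is correct. The answer `Yes' is correct because every bend of $\Phi$ has a disjunct in $L_\sigma$. For slanted bends this is the definition of $L_\sigma$, and for the others it holds because $\sigma$ satisfies $\Theta$.
\qed

\medskip
{\bf Running time.}
The clause added in line~9 is false under $\sigma$, so it was not in $\Theta$ before. There are $O(m^2)$ clauses with at most two literals from $\mathcal B$, and hence $O(m^2)$ rounds.

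Consider one round. Lines~3 and~4 are an instance of 2-SAT. To compute $M$, go through $L_\sigma$ once and delete each inequality whose removal leaves the current system unsatisfiable. So lines~5 and~6 take $O(m)$ applications of Theorem~\ref{thm:tvpi}. For line~8, recall that a slanted bend $\phi$ has the same variables as $\lambda_\phi$. By Lemma~\ref{lem:minimal}, every $\tau \subseteq \sigma$ of size at most two satisfies
\[ \exc(\Psi \wedge \tau) \leq \exc(M)+2 \leq 4 . \]
We can therefore test all $O(m^2)$ candidates for $\tau$ by Lemma~\ref{lem:sparse}. All these subroutines are strongly polynomial, and are applied only to formulas made of disjuncts of $\Phi$ and their negations.
\qed

\medskip
We have proved Theorem~5.4 of~\cite{BM}, in its strongly polynomial form.

\begin{theorem}\label{thm:main}
There is a strongly polynomial algorithm that decides whether a given finite conjunction of bounds, strict or weak linear inequalities in two variables, and bends is satisfiable over $\Q$. In particular, this problem is in P when the numbers are written in binary.
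\end{theorem}

\begin{corollary}\label{cor:main}
If $R_1,\dots,R_\ell$ are median-closed semilinear relations, then $\Csp(\Q;R_1,\dots,R_\ell)$ is in P.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:syntax} we can fix a definition of each $R_i$ by bends. Substituting these definitions into an instance gives an equivalent conjunction of bends of linear size, to which Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion and Open Problems}
\label{sect:open}
The non-convexity of median-closed constraints can be handled by 2-SAT, while the algorithm for the convex case is used unchanged. For $m$ bends, our algorithm solves $O(m^3)$ TVPI systems and $O(m^4)$ instances of excess at most $4$, and we have not tried to reduce these numbers. Can the assignments $\sigma$ be chosen so that $O(m)$ rounds always suffice?

\appendix

\section{Proof of Theorem~\ref{thm:tvpi}}
\label{sect:megiddo}
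Nothing in this appendix is new. It combines the reduction to monotone systems from~\cite{HMNT} with Megiddo's parametric search~\cite{Megiddo}, following the outline in~\cite{Karczmarz}.

By the note after Theorem~\ref{thm:tvpi}, we may assume that the system has $m$ weak inequalities in $n$ variables, with integer entries bounded by $H$. After evaluating those without variables, write each of them as $au+bv \leq c$ with $a,b>0$, where $u=v$ in the case of a bound. Introduce a variable $y_u$ for every signed variable $u$, and replace this inequality by
\[ ay_u - by_{-v} \leq c \qquad \text{and} \qquad by_v - ay_{-u} \leq c . \]
A solution of the old system gives the solution $y_u := u$ of the new one, and a solution of the new system gives the solution $x := (y_x-y_{-x})/2$ of the old one. By Cramer's rule we may also require $y_u \geq -K$ for all $u$, where $K := (nH)^n$.

Apart from these bounds, each new inequality has the form $y_q \geq f(y_p)$ with $f$ affine and increasing. View it as an edge from $p$ to $q$ in a digraph on $N := 2n$ vertices. For a walk $W$, possibly empty, let $f_W$ be the composition of the functions along $W$, and let $\gamma_W>0$ be its slope. Let $F_q(t)$ be the maximum of $f_W(t)$ over the closed walks $W$ at $q$ of length at most $N$.

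Suppose for now that the system is satisfiable. Every solution $y$ has $F_q(y_q) \leq y_q$, so
\[ \ell_q := \min\{t \geq -K \mid F_q(t) \leq t\} \]
exists and is at most $y_q$. Let $z_q$ be the maximum of $f_W(\ell_p)$ over all vertices $p$ and all walks $W$ from $p$ to $q$ of length less than $N$.

\medskip
{\bf Claim.} The vector $z$ is a solution.

Let $y$ be a solution with the least coordinate sum; then $z \leq y$. Call an edge \emph{tight} if $y$ satisfies it with equality. If $q$ can be reached along tight edges from a vertex $p$ with $y_p=\ell_p$, then $z_q=y_q$. Let $T$ be the set of all other vertices. No tight edge enters $T$ from outside, and $y_q>\ell_q \geq -K$ for $q \in T$. A tight cycle $W$ through $q \in T$ satisfies $f_W(y_q)=y_q$ and $f_W(\ell_q) \leq \ell_q$, so $\gamma_W \geq 1$. Hence among the tight walks that end in $q \in T$ there is one of least slope $g_q>0$. Put $g_q := 0$ for $q \notin T$. Then $g_q \leq \gamma g_p$ for every tight edge of slope $\gamma$ from $p$ to $q$, so $y-\delta g$ is a solution for small $\delta>0$. By the choice of $y$, the set $T$ is empty and $z=y$. This proves the claim.

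\medskip
It remains to compute $\ell_q$. For a given $r \geq -K$, we obtain $F_q(r)$ and a maximising walk $W$ from $N$ rounds of the Bellman--Ford recurrence. This locates $\ell_q$ relative to $r$. If $F_q(r) \leq r$, then $\ell_q \leq r$. Otherwise $f_W(r)>r$ while $f_W(\ell_q) \leq \ell_q$, so $\ell_q>r$ if $\gamma_W<1$, and $\ell_q<r$ if not.

Now run the same recurrence on an indeterminate $t$. Maintain a closed interval $J$ containing $\ell_q$, initially $[-K,\infty)$, on which all labels are affine functions of $t$. Whenever two labels to be compared cross at an interior point $r$ of $J$, locate $\ell_q$ relative to $r$ and keep the part of $J$ that contains it. At the end $F_q$ is affine on $J$, and $\ell_q$ is the least $t \in J$ with $F_q(t) \leq t$.

On an arbitrary input, carry out these computations, obtain $z$ by Bellman--Ford, and accept if and only if all steps succeed and $z$ is a solution. This is correct by the claim, and takes $O(N(Nm)^2)$ operations. Every number is obtained by a bounded number of operations from $K$ and the coefficients of functions $f_W$ with $|W| \leq N$, so it has polynomial size.
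\qed

\end{document}
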